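\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Uniform rationality of Fano threefolds]{Uniform rationality of Fano threefolds and Mori fiber spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

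\begin{abstract}
Gromov asked whether every point of a smooth rational variety has a Zariski neighborhood isomorphic to an open subset of affine space.
We give a positive answer for three classes of complex threefolds.
The first consists of all smooth members of the families of Fano threefolds whose general member is rational.
The second consists of the rational standard conic bundles over minimal rational surfaces.
The third consists of the smooth rational del Pezzo fibrations of degree at least four.
In each case, one such neighborhood can be chosen to contain any given finite set.
It follows that these threefolds are covered by four open subsets of $\af^3$, which is the least possible number.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\em chart} on an $n$-dimensional variety is an open subset that is isomorphic to an open subset of $\af^n$.
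A variety is rational when it has a non-empty chart, and it is {\em uniformly rational} when it is covered by charts.
Gromov asked whether every smooth rational variety is uniformly rational~\cite[\S 3.5.E]{Gro89}.
The answer is positive for surfaces, and the property is preserved by blow-ups with smooth centers~\cite{Gro89,BHSV08,BB14}.
It is also known for smooth rational cubic hypersurfaces and smooth intersections of two quadrics~\cite{BB14}, and for smooth rational varieties with a torus action of complexity one~\cite{APS14,LP19}.
Banecki proved the analogous statement for retract rationality~\cite{Ban24}.

We work with a stronger property.
A variety is {\em semilocally rational} if each finite set of its closed points is contained in a single chart.

\subsection{Fano threefolds}
Smooth Fano threefolds are a natural first test for Gromov's question in dimension three.

\begin{question}\label{quest:fano}
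Is every smooth rational Fano threefold uniformly rational?
\end{question}

Open subsets of Fano threefolds have received much attention; see~\cite{CPPZ21} for cylinders and affine spaces, and~\cite{AFYM26} for algebraic tori.
The results recalled above settle Question~\ref{quest:fano} for many families.
The obstacle in general is that a rationality construction may contract a divisor or flop a curve, and it then gives no information along the image of the divisor or along the flopped curve.

Recall that a Fano threefold $X$ is {\em prime} if $K_X$ generates its Picard group. Its genus $g$ is defined by $(-K_X)^3=2g-2$.

\begin{theorem}\label{introthm:fano}
Let $X$ be a smooth rational Fano threefold.
If $X$ is prime, assume that its genus is not $4$ or $6$.
Then $X$ is semilocally rational. In particular, it is uniformly rational.
\end{theorem}

The general prime Fano threefold of genus $4$ or $6$ is irrational~\cite{Bea77}, and we know of no smooth rational member of these two families.
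Should one exist, our proof would say nothing about it.
Rationality specializes in smooth families~\cite{KT19}. Hence Theorem~\ref{introthm:fano} applies to every smooth member of every family whose general member is rational, with no generality assumption on the threefold or on the points.

For prime threefolds of genus $9$, $10$, and $12$, uniform rationality follows quickly from Iskovskikh's double projection and the blow-up theorem.
For genus $7$, and for the primitive threefolds of higher Picard rank, we use the results of the next subsection.

\subsection{Mori fiber spaces}
The next two theorems concern unbounded families of threefolds.
To our knowledge, they are new even for finite sets consisting of one point.

\begin{theorem}\label{introthm:conic}
Let $X\rightarrow S$ be a standard conic bundle, where $S$ is $\pp^2$ or a Hirzebruch surface $\mathbb{F}_n$ with $n\neq 1$.
If $X$ is rational, then it is semilocally rational.
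\end{theorem}

The delicate points are the singular points of the fibers, which cannot be moved by fiberwise automorphisms.
Instead of moving them, we change the model.
Over a semilocal ring, a conic bundle is determined by the cokernel of its quadratic form, with its natural pairing, together with the form at the generic point (Lemma~\ref{lem:uniqueness}).
From the cokernel we build a second model whose equations are linear in some of the coordinates of the base.
That model is the blow-up of a possibly singular curve, and an elementary transformation gives the chart (Lemma~\ref{lem:blow-up}).

By a {\em del Pezzo fibration} we mean a Mori fiber space $X\rightarrow\pp^1$ in which $X$ is a smooth projective threefold.
Its {\em degree} is the degree of a general fiber.

\begin{theorem}\label{introthm:dP}
Let $X\rightarrow \pp^1$ be a del Pezzo fibration of degree $d$.
\begin{enumerate}
\item If $d\geq 5$, then $X$ is semilocally rational.
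\item If $d=4$ and $X$ is rational, then $X$ is semilocally rational.
\end{enumerate}
\end{theorem}

The fibers in Theorem~\ref{introthm:dP} may be singular, and even non-normal.
We do not treat fibrations of degree at most three, conic bundles over arbitrary rational surfaces, or Gromov's question in general.

\subsection{The number of charts}
Working with finite sets has the following consequences.

\begin{corollary}\label{introcor:charts}
Let $X$ and $X'$ be threefolds, each satisfying the hypotheses of one of Theorems~\ref{introthm:fano}, \ref{introthm:conic}, and~\ref{introthm:dP}.
\begin{enumerate}
\item The threefold $X$ is covered by four charts, and not by three.
\item Given distinct points $x_1,\dots,x_m\in X$ and distinct points $x'_1,\dots,x'_m\in X'$, there is a birational map $X\dashrightarrow X'$ that is a local isomorphism at each $x_i$ and sends $x_i$ to $x'_i$.
\item The threefold $X$ is algebraically elliptic in the sense of Gromov.
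\end{enumerate}
\end{corollary}

\section{Preliminaries}

This section contains the two lemmas on which the proofs rest, followed by the classical facts on conic bundles that we use.
The ground field is $\cc$. Points are closed unless stated otherwise.

\subsection{Charts and blow-ups}
Projective spaces are semilocally rational, and so are open subsets of semilocally rational varieties.
If $W$ is semilocally rational, then so is the projectivization of any vector bundle on $W$. Indeed, we can trivialize the bundle near a given finite set and remove a general hyperplane.

The following lemma extends the blow-up theorem of~\cite{Gro89,BHSV08,BB14}, in dimension three, to finite sets and to singular centers.
The use of a general projection comes from those works.

\begin{lemma}\label{lem:blow-up}
Let $W$ be a semilocally rational threefold.
Let $C\subset W$ be a closed subscheme that is a local complete intersection of pure dimension one, and let $Y\rightarrow W$ be the blow-up of $C$.
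Then every finite set of smooth points of $Y$ is contained in a chart.
In particular, if $C$ is smooth, then $Y$ is semilocally rational.
\end{lemma}

\begin{proof}
Let $Z_Y\subset Y$ be the finite set and let $Z$ be its image in $W$.
We may assume that $W$ is open in $\af^3$. Let $\overline{C}$ be the schematic closure of $C$ in $\af^3$.

Near a point $z\in Z\cap C$, write $C=\{a=b=0\}$. Then $Y$ is the hypersurface $\{\lambda a+\mu b=0\}$ in $W\times\pp^1$.
As $Y$ has a smooth point over $z$, some linear combination of $da$ and $db$ is non-zero at $z$.
Thus $\dim T_zC\leq 2$.
If $C$ is smooth at $z$, then each point of $Z_Y$ over $z$ corresponds to a plane in $T_zW$ containing $T_zC$.

Let $p\colon\af^3\rightarrow\af^2$ be the linear projection along a general direction $\xi$.
It has the following properties:
\begin{enumerate}
\item[(i)] the restriction of $p$ to $\overline{C}$ is finite;
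\item[(ii)] for $z\in Z$, the scheme $\overline{C}\cap p^{-1}(p(z))$ is the reduced point $z$ if $z\in C$, and is empty otherwise; and
\item[(iii)] the direction $\xi$ lies in none of the planes just mentioned.
\end{enumerate}
For (ii), note that the directions of the lines joining $z$ to the other points of $\overline{C}$ form a set of dimension at most one, and that $\xi\notin T_zC$.

By (i), (ii), and Nakayama's lemma, the map $p|_{\overline{C}}$ is a closed immersion over an affine neighborhood $V$ of $p(Z)$.
After shrinking $V$, its image is Cohen--Macaulay of pure dimension one or empty, so it is defined by one equation $g\in\oo(V)$.
Write $p^{-1}(V)=V\times\af^1$ with coordinate $w$ on the second factor.
The ideal of $\overline{C}$ in $V\times\af^1$ is then $(g,w-h)$ for some $h\in\oo(V)$.
Near $Z_Y$, the variety $Y$ agrees with
\[
\{\alpha(w-h)=\beta g\}\subset V\times\af^1\times\pp^1 .
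\]
The open subset $\{\alpha\neq 0\}$ is isomorphic to $V\times\af^1$, with new coordinate $(w-h)/g$.
It suffices to show that this subset contains $Z_Y$.

Suppose that $\alpha$ vanishes at a point $y\in Z_Y$ over $z\in Z$.
Then $g(p(z))=0$, so $z\in C$ by (ii).
Smoothness of $Y$ at $y$ means that $dg\neq 0$ at $p(z)$, so $C$ is smooth at $z$.
The plane corresponding to $y$ is the kernel of $dg$. It contains $\xi$, which contradicts (iii).
\end{proof}

\subsection{Quadratic forms}
Let $A$ be a regular domain containing $\cc$, with fraction field $F$.
A {\em form} over $A$ is a symmetric bilinear form $q$ on a free $A$-module $E$ of finite rank, with $\det q\neq 0$.
We also write $q(x)$ for $q(x,x)$.
The form is {\em unimodular} if $\det q$ is a unit.

\begin{definition}
Set $E^{\#}=\{x\in E\otimes F\mid q(x,E)\subset A\}$.
The {\em discriminant form} of $q$ is the module $M(q)=E^{\#}/E$, together with the pairing
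\[
\lambda\colon M(q)\times M(q)\rightarrow F/A
\]
induced by $q$.
\end{definition}

The module $M(q)$ is the cokernel of $q\colon E\rightarrow E^\vee$.
It has projective dimension at most one, so all its associated primes have height one.
The pairing $\lambda$ is perfect: it identifies $M(q)$ with $\Hom(M(q),F/A)=\Ext^1(M(q),A)$.

We use the following facts about the Witt group $W$ of unimodular forms; see~\cite{Knu91}.
\begin{enumerate}
\item[(W1)] The map $W(A)\rightarrow W(A[s])$ is an isomorphism (Karoubi).
\item[(W2)] If $\dim A\leq 3$, then $W(A)\rightarrow W(F)$ is injective~\cite{Oja82}.
\item[(W3)] If $A$ is semilocal, then a unimodular form with trivial Witt class is hyperbolic.
\end{enumerate}

The next lemma is the gluing construction from the theory of integral lattices; see~\cite{Nik79}.

\begin{lemma}\label{lem:gluing}
Let $(E,q)$ and $(E',q')$ be forms over $A$ with isomorphic discriminant forms.
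Then there is a unimodular form $(N,\beta)$ over $A$ that contains $(E,q)$ and $(E',-q')$ as direct summands of the module $N$, each being the orthogonal complement of the other.
In particular, $\beta\simeq q\perp -q'$ over $F$.
\end{lemma}

\begin{proof}
Let $N\subset E^{\#}\oplus E'^{\#}$ be the preimage of the graph of an isomorphism $M(q)\simeq M(q')$ of discriminant forms.
The restriction $\beta$ of $q\perp -q'$ to $N$ takes values in $A$.
We have $N/E\simeq E'^{\#}$ and $N/E'\simeq E^{\#}$.
Hence $N$ is free, and $E$ and $E'$ are direct summands and orthogonal complements of each other.
The map $N\rightarrow N^\vee$ induces isomorphisms $E\simeq (N/E')^\vee$ and $N/E\simeq E'^\vee$, so it is an isomorphism.
\end{proof}

Kuznetsov showed that the cokernel of a quadratic form, together with a Witt class, governs quadric bundles over projective space up to hyperbolic equivalence~\cite{Kuz24}.
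We need a semilocal statement of this kind that yields an actual isometry.

\begin{lemma}\label{lem:uniqueness}
Let $A$ be the semilocal ring of a smooth quasi-projective surface at a finite set of points.
Let $q$ and $q'$ be forms of rank three over $A$. Assume that:
\begin{enumerate}
\item the form $q$ is non-zero modulo each maximal ideal;
\item the discriminant forms of $q$ and $q'$ are isomorphic; and
\item the forms $q$ and $q'$ have the same class in $W(F)$.
\end{enumerate}
Then $q$ and $q'$ are isometric over $A$.
\end{lemma}

\begin{proof}
Let $(N,\beta)$ be given by Lemma~\ref{lem:gluing}.
By (3), (W2), and (W3), it is hyperbolic of rank six.

We first find a Lagrangian $\Lambda\subset N$ with $N=E\oplus\Lambda$.
In a hyperbolic basis, the graph of every skew-symmetric $3\times 3$ matrix over $A$ is a Lagrangian.
Reduce modulo a maximal ideal.
The graphs then form a dense open subset of one of the two three-dimensional families of planes on the quadric $\{\beta=0\}\subset\pp^5$.
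The planes of this family through a given point form a curve.
By (1), the quadric meets $\pp(E)$ in a curve.
Hence a general plane of the family is disjoint from $\pp(E)$.
Choose such a plane at each maximal ideal, and lift the corresponding matrices to $A$ by the Chinese remainder theorem. This gives $\Lambda$.

The form $\beta$ identifies $\Lambda$ with $E^\vee$.
Define $\gamma\colon E\rightarrow\Lambda$ by requiring $\beta(\gamma(x),y)=q(x,y)$ for all $y\in E$.
Then $x\mapsto x-\gamma(x)$ is an isomorphism from $E$ onto $E^\perp$, and
\[
\beta(x-\gamma(x),y-\gamma(y))=q(x,y)-2q(x,y)=-q(x,y).
\]
Since $E^\perp=(E',-q')$, the lemma follows.
\end{proof}

The last lemma of this subsection is a standard smoothness criterion.

\begin{lemma}\label{lem:smoothness}
Let $q$ be a form on a vector bundle over a smooth surface, with values in a line bundle.
Assume that $\{\det q=0\}$ is a reduced curve with at most nodes, and that $q$ has corank two at each node.
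Then the total space of the quadric bundle $\{q=0\}$ is smooth.
\end{lemma}

\begin{proof}
Suppose that $(b,[u])$ is a singular point, and let $\mm$ be the maximal ideal of $b$.
Take $u$ as the first vector of a local basis.
Then $q_{11}\in\mm^2$ and $q_{1j}\in\mm$ for all $j$.
Thus $\det q\in\mm^2$, so $b$ is a node.
Take the second basis vector in the kernel of $q$ at $b$.
Modulo $\mm^3$, the determinant is then a constant multiple of $q_{12}^2$.
This is impossible at a node.
\end{proof}

\subsection{Standard conic bundles}

\begin{definition}
A {\em standard conic bundle} is a flat morphism $\pi\colon X\rightarrow S$ from a smooth projective threefold to a smooth projective surface, whose fibers are conics, and such that the preimage of every irreducible curve is irreducible.
The {\em discriminant curve} $\Delta\subset S$ is the locus of singular fibers.
\end{definition}

Every extremal contraction from a smooth projective threefold to a surface is a standard conic bundle~\cite{Mor82}.
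For the following facts, see~\cite[Chapter I]{Bea77}, \cite{Sar82}, and~\cite[\S 3]{Pro18}.
\begin{enumerate}
\item[(C1)] We have $X=\{q=0\}\subset\pp(E)$, where $q$ is a form on a vector bundle $E$ of rank three with values in a line bundle $L$. Moreover, $\Delta=\{\det q=0\}\sim 3L-2\det E$.
\item[(C2)] The curve $\Delta$ is reduced with at most nodes. The corank of $q$ is one at smooth points of $\Delta$. At a node, $q$ is the diagonal form $\langle 1,u,v\rangle$ in suitable formal coordinates $u,v$.
\item[(C3)] A smooth rational component of $\Delta$ meets the rest of $\Delta$ in a positive even number of points.
\item[(C4)] If $\pi$ has a rational section, then $\Delta=\emptyset$. If $\Delta=\emptyset$ and $S$ is rational, then $X$ is the projectivization of a vector bundle on $S$.
\end{enumerate}

The following criterion is due to Shokurov~\cite[\S 10]{Sho83}, and to Beauville~\cite{Bea77} for the plane. See also~\cite[\S 9]{Pro18}.

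\begin{theorem}\label{thm:shokurov}
Let $X\rightarrow S$ be a standard conic bundle, where $S$ is $\pp^2$ or a Hirzebruch surface.
If $X$ is rational, then $|2K_S+\Delta|=\emptyset$.
\end{theorem}

\section{Conic bundles}

Here we prove Theorem~\ref{introthm:conic}.
The two main cases are discriminants of degree at most three on a ruling, and plane quintics.
Throughout, $\pi\colon X\rightarrow S$ is a standard conic bundle defined by a form $q$, and $Z\subset X$ is a finite set.
We write $A$ for the semilocal ring of $S$ at $\pi(Z)$ and $F$ for the function field of $S$.
An isometry of forms over $A$ identifies the corresponding conic bundles over a neighborhood of $\pi(Z)$.

\subsection{Ruled surfaces}
In the first case, we replace $X$ by a family of pencils of conics.

\begin{proposition}\label{prop:ruled}
Let $S$ be a Hirzebruch surface and let $f$ be a fiber of a ruling $S\rightarrow\pp^1$.
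If $\Delta\cdot f\leq 3$, then $X$ is semilocally rational.
\end{proposition}

\begin{proof}
Set $k=\Delta\cdot f$.
By (C3), the curve $\Delta$ can contain a fiber of the ruling only if $k=2$, and $\Delta$ is empty if $k\leq 1$.
By (C4), we may assume that $k\in\{2,3\}$.
Let $\Delta_h$ be the horizontal part of $\Delta$.

Choose an affine open subset $B=\Spec R\subset\pp^1$ containing the image of $Z$, and write $S_B=\pp^1\times B$.
Choose a general coordinate $s$ on the first factor and shrink $B$.
Then the section $\{s=\infty\}$ is disjoint from $\pi(Z)$ and from $\Delta_h$ over $B$.
Let $K$ be the fraction field of $R$, so that $F=K(s)$.

The ring $R$ is a principal ideal domain, so vector bundles on $\Spec R[s]$ are trivial by Seshadri's theorem.
We regard $q$ as a form over $R[s]$.
We have $\det q=c\,g$, where $c\in R$ is squarefree and $g\in R[s]$ is squarefree and monic of degree $k$.
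If $k=3$, then $c$ is a unit.

\medskip
\noindent{\em Step 1: We construct a form $q'$, linear in $s$, with the same discriminant form as $q$.}

Let $M_h$ and $M_v$ be the submodules of $M(q)$ annihilated by $g$ and by $c$, respectively.
The local description (C2) shows that $M(q)=M_h\oplus M_v$.
This sum is orthogonal, as no non-zero element of $F/R[s]$ is annihilated by both $g$ and $c$.

The module $M_h$ is finite and torsion-free over $R$, hence free of rank $k$.
Let $T$ be the $R$-linear endomorphism of $M_h$ given by multiplication by $s$.
Let $b(x,y)\in R$ be the coefficient of $s^{-1}$ in the expansion of $\lambda(x,y)$ at $s=\infty$.
Then $b$ is symmetric, $T$ is self-adjoint for $b$, and
\begin{equation}\label{eq:resolvent}
\lambda(x,y)=\sum_{j\geq 0}b(T^jx,y)\,s^{-j-1}=b\big((s-T)^{-1}x,y\big).
\end{equation}
Taking the coefficient of $s^{-1}$ gives a bijection
\[
\Hom_{R[s]}(M_h,F/R[s])\rightarrow\Hom_R(M_h,R),
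\]
whose inverse sends $\varphi$ to $x\mapsto\sum_j\varphi(T^jx)s^{-j-1}$.
Since $\lambda$ is perfect, the form $b$ is unimodular.

Consider the form $q_h(x,y)=b((s-T)x,y)$ on $M_h\otimes_RR[s]$.
Its dual lattice is the image of $M_h\otimes_RR[s]$ under $(s-T)^{-1}$.
By~\eqref{eq:resolvent}, its discriminant form is $(M_h,\lambda)$.
Its determinant is a unit times $g$.
If $k=3$, we set $q'=q_h$.

Suppose that $k=2$.
The ring $R[s]/(c)$ is a product of copies of $\cc[s]$, and $M_v$ is free of rank one over it.
As $\lambda$ is perfect, its value on a generator is $\varepsilon/c$, where $\varepsilon$ is a non-zero constant on each factor.
Constants are squares. Hence $(M_v,\lambda)$ is the discriminant form of $\langle uc\rangle$ for every $u\in R^\times$.
We set $q'=q_h\perp\langle uc\rangle$, with $u$ chosen so that $\det q'=\det q$.

In both cases, $q'=Q_0+sQ_1$, where $Q_0$ and $Q_1$ are symmetric $3\times3$ matrices over $R$.

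\medskip
\noindent{\em Step 2: We show that $q$ and $q'$ have the same class in $W(F)$.}

By Lemma~\ref{lem:gluing} and (W1), the difference $[q]-[q']$ is the image of a class $\kappa\in W(K)$.
If $k=2$, then $\kappa$ has even rank and trivial signed discriminant.
Since $K$ is a $C_1$-field, we get $\kappa=0$.

If $k=3$, then $L\cdot f$ is odd by (C1).
Our trivialization of $L$ therefore has odd order along $s=\infty$.
So, over $F$, the form $q$ is isometric to $s$ times a form that is unimodular at the place $s=\infty$ of $K(s)$.
The same holds for $q'$, because $b$ is non-degenerate.
The first residue homomorphism $W(F)\rightarrow W(K)$ at this place annihilates such forms, and it is the identity on $W(K)$.
Thus $\kappa=0$.

\medskip
\noindent{\em Step 3: We construct the chart.}

By Lemma~\ref{lem:uniqueness}, the forms $q$ and $q'$ are isometric over $A$.
Hence a neighborhood of $Z$ in $X$ is isomorphic to an open subset of
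\[
Y=\{\mu_0Q_0+\mu_1Q_1=0\}\subset(\pp^2\times B)\times\pp^1.
\]
We claim that the divisors $\{Q_0=0\}$ and $\{Q_1=0\}$ of $\pp^2\times B$ have no common component.
There is no vertical one, since $Q_1$ has rank $k$ at every point of $B$.
A horizontal one would force $\det q'$ to be zero, or a constant times a cube in $\overline{K}[s]$.
However, $\det q'$ is squarefree of degree $k$ in $s$.

Therefore $Y$ is the blow-up of $\pp^2\times B$ along the complete intersection curve $\{Q_0=Q_1=0\}$.
The points of $Z$ are smooth points of $Y$, so Lemma~\ref{lem:blow-up} applies.
\end{proof}

\subsection{Plane quintics}
In the second case, we replace $X$ by a model obtained from a net of quadrics in $\pp^4$.
This model is classical, and it underlies Panin's rationality construction~\cite{Pan80}.
Lemma~\ref{lem:uniqueness} lets us identify it with $X$ over any prescribed finite subset of the plane.

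\begin{proposition}\label{prop:quintic}
Assume that $S=\pp^2$, that $\deg\Delta=5$, and that $X$ is rational.
Then $X$ is semilocally rational.
\end{proposition}

\begin{proof}
By (C1), the degree of $L$ is odd.
After twisting $E$, we may assume that $L=\oo(-3)$.
Let $M$ be the cokernel of $q\colon E\rightarrow E^\vee(-3)$.
It carries a symmetric isomorphism $M\simeq\mathcal{E}xt^1(M,\omega_{\pp^2})$, which is the sheaf version of the discriminant form.
By (C2) and duality, $M$ is the push-forward of a theta characteristic $\theta$ on the normalization of $\Delta$.

\medskip
\noindent{\em Step 1: We list the possible minimal resolutions of $M$.}

There is a minimal resolution
\[
0\rightarrow\bigoplus_i\oo(a_i-3)\xrightarrow{\ q'\ }\bigoplus_i\oo(-a_i)\rightarrow M\rightarrow 0
\]
in which $q'$ is symmetric and induces the given pairing on $M$; see~\cite{Cat81} and~\cite[Theorem B]{Bea00}.
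Indeed, the graded module of sections of $M$ has a minimal free resolution of length one.
Lift the self-duality to a map between this resolution and its dual, and average the lift with its transpose. The result is an isomorphism by minimality.

The entry $q'_{ij}$ has degree $3-a_i-a_j$, and it vanishes if this number is not positive.
The determinant of $q'$ defines $\Delta$, and $q'$ has the same corank as $q$ at every point.
By Lemma~\ref{lem:smoothness}, the quadric bundle $\{q'=0\}$ has smooth total space.

On the normalization of a component of $\Delta$ of degree $d$, the degree of $\theta(-1)$ is at most $d(d-5)/2$. Equality holds only if the component is smooth.
So either $\Delta$ is smooth, $\theta=\oo_\Delta(1)$, and $q'$ has size one, or $H^0(M(-1))=0$.

In the second case, all $a_i$ are non-negative.
No row of $q'$ vanishes, so $a_i\leq 2$.
Let $n_j$ be the number of indices $i$ with $a_i=j$. Then
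\[
3n_0+n_1-n_2=5.
\]
A row with $a_i=2$ has non-zero entries only in the columns with $a_j=0$, and these entries are linear.
Thus $n_2\leq n_0$.
If $n_2=n_0>0$, then $\det q'$ is divisible by the square of a non-constant minor, which is absurd.
Hence $n_2>0$ forces $(n_0,n_1,n_2)=(2,0,1)$.
In that case, $q'$ has a row $(0,l_1,l_2)$ whose zero entry is on the diagonal.
Over a common zero of $l_1$ and $l_2$, the corresponding basis vector is a singular point of $\{q'=0\}$, a contradiction.

We are left with three possibilities: $q'$ has size one, or $(n_0,n_1,n_2)=(1,2,0)$, or $(n_0,n_1,n_2)=(0,5,0)$.

\medskip
\noindent{\em Step 2: We exclude the first two possibilities.}

Restrict to an affine plane containing $\pi(Z)$.
By Lemma~\ref{lem:gluing}, the form $q\perp-q'$ is isometric over $F$ to a unimodular form of even rank over a polynomial ring over $\cc$.
By (W1), the forms $q$ and $q'$ have the same class in $W(F)$.

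If $q'$ has size one, then $q$ is isotropic over $F$. This contradicts (C4).

If $(n_0,n_1,n_2)=(1,2,0)$, then $q\simeq q'$ over $F$. So $X$ is birational to a cubic threefold
\[
V=\Big\{\sum_{i,j=1}^2l_{ij}(x)y_iy_j+2\sum_{i=1}^2m_i(x)y_i+r(x)=0\Big\}\subset\pp^4,
\]
where $l_{ij}$, $m_i$, and $r$ are the entries of $q'$.
Away from the line $\{x=0\}$, the cubic $V$ is an open subset of $\{q'=0\}$, so it is smooth there.
A singular point $(y_1:y_2)$ on this line would satisfy $\sum l_{ij}(x)y_iy_j=0$ identically in $x$. It would give a rational section of $\pi$, contradicting (C4).
Hence $V$ is smooth, and it is irrational by~\cite{CG72}. This contradicts the rationality of $X$.

\medskip
\noindent{\em Step 3: We construct the chart.}

Now $q'$ is a net of quadrics $Q_b=b_0Q_0+b_1Q_1+b_2Q_2$ in $\pp^4$.
Let $C$ be its base scheme.
If $v\in C$ and $Q_b(v,\cdot)=0$ for some $b\in\pp^2$, then $(b,v)$ is a singular point of $\{q'=0\}$.
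So this does not happen, and $C$ is a smooth complete intersection curve.
In particular, it is irreducible of degree eight and contains no line.

Fix $v\in C$.
Over $A$, the vector $v$ lies in a hyperbolic plane that splits off from $q'$.
Thus the form induced on $v^\perp/v$ has rank three, and it has the same discriminant form and the same class in $W(F)$ as $q'$.
By Lemma~\ref{lem:uniqueness}, it is isometric to $q$ over $A$.
Choose a hyperplane $\pp^3\subset\pp^4$ not containing $v$.
Then a neighborhood of $Z$ in $X$ is isomorphic to an open subset of
\[
Y=\{(b,y)\in\pp^2\times\pp^3\mid Q_b(v,y)=Q_b(y)=0\}.
\]
These equations say that $b$ is in the kernel of the matrix
\[
\begin{pmatrix}
Q_0(v,y)&Q_1(v,y)&Q_2(v,y)\\
Q_0(y)&Q_1(y)&Q_2(y)
\end{pmatrix}.
\]
The matrix never vanishes, because $C$ contains no line.
It has rank one exactly when the line through $v$ and $y$ meets $C$ again or is tangent to $C$ at $v$.
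This locus is a curve in $\pp^3$.

Work in an affine space containing the image of $Z$ in $\pp^3$.
After general constant row and column operations, one entry of the matrix is invertible on a neighborhood $W$ of this image.
Eliminating one coordinate of $b$, we can write $Y$ over $W$ as $\{\mu_0h_0+\mu_1h_1=0\}\subset W\times\pp^1$, where $\{h_0=h_1=0\}$ is the rank one locus.
So $Y$ is, over $W$, the blow-up of a complete intersection curve.
We conclude by Lemma~\ref{lem:blow-up}.
\end{proof}

\subsection{Minimal rational surfaces}
We now combine the two cases.
We also record a statement about $\mathbb{F}_1$ that is needed for quartic del Pezzo fibrations.

\begin{lemma}\label{lem:numerics}
Assume that $S=\mathbb{F}_n$, that $X$ is rational, and that $\Delta\cdot f\geq 4$ for the fiber $f$ of every ruling of $S$.
Then $n=1$. If moreover $\Delta\cdot f=5$, then $\Delta$ is disjoint from the negative section.
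\end{lemma}

\begin{proof}
Let $e$ be a section with $e^2=-n$ and write $\Delta\sim ke+lf$. Then $k\geq 4$ and
\[
2K_S+\Delta\sim(k-4)e+(l-2n-4)f.
\]
Theorem~\ref{thm:shokurov} gives $l\leq 2n+3$.
If $n=0$, this contradicts the hypothesis for the second ruling.
If $e\not\subset\Delta$, then $l\geq kn$.
If $e\subset\Delta$, then $l\geq(k-1)n+2$ by (C3).
Either inequality forces $n=1$ and $l\leq 5$.
For $k=5$, only the first one can hold, and then $\Delta\cdot e=l-5=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:conic}]
For $S=\mathbb{F}_n$ with $n\neq 1$, apply Lemma~\ref{lem:numerics} and Proposition~\ref{prop:ruled}.

Let $S=\pp^2$.
By Theorem~\ref{thm:shokurov} and (C3), either $\Delta$ is empty or $\deg\Delta\in\{3,4,5\}$.
The empty case follows from (C4), and the quintic case is Proposition~\ref{prop:quintic}.
In the other two cases, we blow up a point $o\notin\pi(Z)$, obtaining $\mathbb{F}_1$ with exceptional curve $e$.
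We construct a standard conic bundle over $\mathbb{F}_1$ that agrees with $X$ away from $e$ and whose discriminant has degree three on the ruling.
Proposition~\ref{prop:ruled} then finishes the proof.

If $\deg\Delta=3$, take $o\notin\Delta$ and pull back $X$.

If $\deg\Delta=4$, take for $o$ a smooth point of $\Delta$, and modify the pull-back as in~\cite{Sar82}.
A component of the conic over $o$ gives a totally isotropic plane $P\subset E_o$.
Let $E'$ be the sheaf of sections of the pull-back of $E$ whose restriction to $e$ lies in $P$.
It is locally free, and the pull-back of $q$ restricts to a form on $E'$ with values in $L(-e)$.
The order of its determinant along $e$ is $1+2-3=0$.
Its discriminant curve is therefore the strict transform of $\Delta$, which has degree three on the ruling.
The resulting conic bundle has smooth total space by Lemma~\ref{lem:smoothness}.
It is standard, since its general fiber over $e$ is smooth.\end{proof}

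\begin{proposition}\label{prop:five}
Assume that $S$ is a Hirzebruch surface, that $\Delta\cdot f=5$ for the fiber $f$ of a ruling, and that $X$ is rational.
Then $X$ is semilocally rational.
\end{proposition}

\begin{proof}
By Theorem~\ref{introthm:conic} and Lemma~\ref{lem:numerics}, we may assume that $S=\mathbb{F}_1$ and that $\Delta$ is disjoint from the negative section $e$.
Contract $e$ to a point $o\in\pp^2$.
The bundles $E$ and $L$ and the form $q$ extend from $\pp^2\setminus\{o\}$ to $\pp^2$, as reflexive sheaves on a smooth surface are locally free.
The extended form is non-degenerate at $o$, so it defines a standard conic bundle $X_0\rightarrow\pp^2$ birational to $X$.
By Theorem~\ref{introthm:conic}, the threefold $X_0$ is semilocally rational.
Its pull-back $X_1\rightarrow\mathbb{F}_1$ is the blow-up of the smooth fiber over $o$. So $X_1$ is semilocally rational by Lemma~\ref{lem:blow-up}.

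Let $q_1$ be the form defining $X_1$.
The forms $q$ and $q_1$ agree away from $e$ and have the same discriminant curve.
By (C1), the line bundles in which they take values differ by an even multiple of $e$.
Hence, for suitable trivializations over $A$, the two forms are isometric over the complement of $e$ in $\Spec A$.
As $\Delta\cap e=\emptyset$, their discriminant forms are isomorphic as well.
By Lemma~\ref{lem:uniqueness}, the threefolds $X$ and $X_1$ are isomorphic over a neighborhood of $\pi(Z)$.
\end{proof}

\section{Del Pezzo fibrations}

This section is devoted to Theorem~\ref{introthm:dP}.
We use the Sarkisov link that starts with the blow-up of a section.
Such links are well known; see~\cite{Ale87} for degree four and~\cite{Fuk18} for degree six.
The point is to choose the section so that the flopping curves avoid a given finite set.

Let $\pi\colon X\rightarrow\pp^1$ be a del Pezzo fibration of degree $d\geq 4$.
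We use the following facts.
\begin{enumerate}
\item[(D1)] Every fiber is an integral Gorenstein del Pezzo surface, and $d\neq 7$. If $d=9$, then $X$ is a $\pp^2$-bundle~\cite[Theorem 3.5]{Mor82}.
\item[(D2)] The divisor $-K_X$ is very ample over $\pp^1$, and it embeds each fiber as a non-degenerate surface in $\pp^d$. See~\cite{Rei94} for non-normal fibers.
\item[(D3)] The generic fiber has a rational point and satisfies weak approximation~\cite{CTG04}. In particular, there is a section through any finite set of smooth points of distinct fibers.
\end{enumerate}
A {\em line} is a curve in a fiber with anticanonical degree one.

\subsection{Choosing a section}

\begin{lemma}\label{lem:section}
Let $Z\subset X$ be a finite set.
There is a section $\sigma\subset X$, disjoint from $Z$, that meets only finitely many lines and meets no line passing through a point of $Z$.
\end{lemma}

\begin{proof}
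Let $G\subset\pp^d$ be a fiber and let $z\in G$.
As $G$ is a divisor in a smooth threefold, we have $\dim T_zG\leq 3<d$.
All lines of $G$ through $z$ lie in the embedded tangent space at $z$.
Since $G$ is integral and non-degenerate, these lines do not cover $G$. So there are finitely many of them.

In each fiber meeting $Z$, choose a smooth point that is not in $Z$ and lies on no line through a point of $Z$.
In one further smooth fiber, choose a point lying on no line.
Let $\sigma$ be a section through these points, given by (D3).
The set of points of $\sigma$ that lie on a line is closed, and it is not all of $\sigma$. Hence it is finite.
By the first paragraph, each of these points lies on finitely many lines.
\end{proof}

\subsection{The link}

\begin{lemma}\label{lem:link}
Let $d\in\{4,5,6,8\}$ and let $Z\subset X$ be a finite set.
There is a birational map $X\dashrightarrow Y^+$ to a smooth projective threefold that is an open immersion near $Z$ and satisfies the following:
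\begin{enumerate}
\item if $d=8$ or $d=5$, then $Y^+$ is the blow-up of a smooth curve in a del Pezzo fibration of degree $9$;
\item if $d=6$, then $Y^+$ is the blow-up of a smooth curve in a del Pezzo fibration of degree $8$; and
\item if $d=4$, then $Y^+$ is a standard conic bundle over a Hirzebruch surface, with $\Delta\cdot f=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\rightarrow X$ be the blow-up of the section $\sigma$ of Lemma~\ref{lem:section}, and let $D$ be the exceptional divisor.
A section meets each fiber transversally at a smooth point, so the fibers of $Y\rightarrow\pp^1$ are irreducible.

By (D2), the divisor $-K_Y$ is free over $\pp^1$, and it induces the projection of each fiber from its point on $\sigma$.
The vertical curves on which $K_Y$ is trivial are thus the strict transforms of the lines meeting $\sigma$.
There are finitely many of them, and they avoid $Z$.
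If there are none, set $Y^+=Y$.
Otherwise, let $Y\dashrightarrow Y^+$ be their flop.
The flop exists and $Y^+$ is smooth by~\cite{Kol89}.
In both cases, $X\dashrightarrow Y^+$ is an open immersion near $Z$.

The cone of curves of $Y^+$ over $\pp^1$ has two extremal rays.
One is spanned by the flopped curves, or by the fibers of $D\rightarrow\sigma$ if there was no flop.
The other ray is $K_{Y^+}$-negative. Let $\psi$ be its contraction.
It does not contract the strict transform of $D$ onto $\sigma$.
This is clear if there was no flop.
Otherwise, the strict transform of $D$ would be negative on both rays, which is impossible for an effective divisor.

By Mori's classification~\cite{Mor82}, the contraction $\psi$ is not small.
It contracts no vertical divisor birationally, because the fibers of $Y^+\rightarrow\pp^1$ are irreducible.
Hence $\psi$ induces the second extremal contraction of the generic fiber.
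That fiber is the blow-up of a del Pezzo surface of Picard rank one at a rational point lying on no line.
Its second contraction is as follows.
\begin{itemize}
\item For $d=8$, it contracts the two rulings through the point. The image has degree $9$.
\item For $d=6$, it contracts the three conics through the point. The image has degree $8$.
\item For $d=5$, it contracts the five conics through the point. The image has degree $9$.
\item For $d=4$, it is the projection of a cubic surface from the exceptional line. This is a conic bundle with five singular fibers.
\end{itemize}
In the first three cases, $\psi$ contracts a divisor onto a horizontal curve.
By~\cite[Theorem 3.3]{Mor82}, it is the blow-up of a smooth curve in a smooth threefold. That threefold has relative Picard rank one over $\pp^1$, so it is a del Pezzo fibration.
In the last case, $\psi$ is a standard conic bundle over a smooth surface of Picard rank two that is ruled over $\pp^1$.
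\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:dP}]
For $d=9$, the threefold $X$ is a projective bundle over $\pp^1$.
Lemmas~\ref{lem:link} and~\ref{lem:blow-up} then give the cases $d=8$ and $d=5$, and after them the case $d=6$.
For $d=4$, we combine Lemma~\ref{lem:link} with Proposition~\ref{prop:five}.
\end{proof}

\section{Fano threefolds}

We now deduce Theorem~\ref{introthm:fano}, beginning with Picard rank one. We then prove Corollary~\ref{introcor:charts}.

\subsection{Picard rank one}
Write $Q$ for the smooth quadric threefold, and $V_d$ for a smooth Fano threefold of Picard rank one, index two, and degree $d$.

Every $V_1$, $V_2$, and $V_3$ is irrational~\cite{Gri04,Voi88,CG72}.
So is every prime Fano threefold of genus $2$, $3$, $5$, or $8$; see~\cite{Bea77,IP99}.
By Iskovskikh's classification~\cite[\S 12.2]{IP99}, a threefold of Picard rank one satisfying the hypotheses of Theorem~\ref{introthm:fano} is therefore $\pp^3$, $Q$, $V_4$, $V_5$, or prime of genus $7$, $9$, $10$, or $12$.

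We recall the double projection from a line, due to Iskovskikh; see~\cite[\S\S 4.2--4.4]{IP99}. The existence of lines is a theorem of Shokurov.

\begin{theorem}\label{thm:double-projection}
Let $X$ be a prime Fano threefold of genus $g\in\{7,9,10,12\}$.
Then $X$ contains infinitely many lines, and each line meets only finitely many others.

Let $Y\rightarrow X$ be the blow-up of a line $\ell$.
There is a flop $Y\dashrightarrow Y^+$ whose flopping curves are strict transforms of lines meeting $\ell$ or lie in the exceptional divisor. Moreover:
\begin{enumerate}
\item if $g=7$, then $Y^+$ is a del Pezzo fibration of degree $5$; and
\item if $g=9$, $10$, or $12$, then $Y^+$ is the blow-up of a smooth curve in $\pp^3$, $Q$, or $V_5$, respectively.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:rank-one}
The threefolds $\pp^3$, $Q$, $V_4$, $V_5$, and the prime Fano threefolds of genus $7$, $9$, $10$, and $12$ are semilocally rational.
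\end{proposition}

\begin{proof}
Let $X$ be one of these threefolds and let $Z\subset X$ be a finite set.
The case of $\pp^3$ is clear.
The complement of a general tangent hyperplane section of $Q$ is a copy of $\af^3$ containing $Z$.

The threefolds $V_4$ and $V_5$ are covered by lines and are not cones, so they contain a line disjoint from $Z$.
The blow-up of this line is also the blow-up of a smooth curve in $\pp^3$ or in $Q$, respectively~\cite[\S\S 3.3--3.4]{IP99}.
Lemma~\ref{lem:blow-up} applies.

Let $X$ be prime.
By Theorem~\ref{thm:double-projection}, finitely many lines pass through $Z$, and finitely many lines meet one of those.
Choose a line $\ell$ outside this finite set.
Then $Z$ is disjoint from $\ell$ and from all lines meeting $\ell$, so $X\dashrightarrow Y^+$ is an open immersion near $Z$.
If $g=7$, then $Y^+$ is semilocally rational by Theorem~\ref{introthm:dP}.
Otherwise, it is semilocally rational by Lemma~\ref{lem:blow-up} and the cases already treated.
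\end{proof}

\subsection{Higher Picard rank}
We use the following result of Mori and Mukai~\cite{MM81,MM83}.

\begin{theorem}\label{thm:mori-mukai}
Let $X$ be a smooth Fano threefold of Picard rank at least two. Then at least one of the following holds:
\begin{enumerate}
\item $X$ is a standard conic bundle over $\pp^2$ or $\pp^1\times\pp^1$; or
\item $X$ is the blow-up of a smooth curve in a smooth Fano threefold that is not prime.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{introthm:fano}]
We argue by induction on the Picard rank.
Rank one is Proposition~\ref{prop:rank-one}.
In case (1) of Theorem~\ref{thm:mori-mukai}, we apply Theorem~\ref{introthm:conic}.
In case (2), the threefold that is blown up is rational, is not prime, and has smaller Picard rank.
It is semilocally rational by induction, and so is $X$ by Lemma~\ref{lem:blow-up}.
\end{proof}

\subsection{Counting charts}

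\begin{proof}[Proof of Corollary~\ref{introcor:charts}]
Given a non-empty closed subset $V\subset X$, choose a chart $U$ containing a point of each irreducible component of $V$.
Then $\dim(V\setminus U)<\dim V$.
Starting from $V=X$, we cover $X$ after at most four steps.

For the lower bound, let $V\subset X$ be irreducible and closed of dimension $r\geq 1$, and let $U$ be any chart.
Suppose that $V\setminus U$ is empty or has dimension at most $r-2$.
Passing to the normalization, we see that every regular function on $V\cap U$ is constant.
This is impossible, because $V\cap U$ is quasi-affine of positive dimension.
Hence removing a chart lowers the dimension by at most one, and three charts cannot cover $X$.
This proves (1).

For (2), choose charts containing the two finite sets. Then use that the automorphism group of $\af^3$ acts transitively on ordered $m$-tuples of distinct points.

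Part (3) holds because every complete uniformly rational variety is algebraically elliptic~\cite{AKZ24}.
\end{proof}

\section{Examples and questions}

We close with two examples and with the cases that our arguments do not reach.
The first example shows why Lemma~\ref{lem:blow-up} has to allow singular centers.

\begin{example}
Let $c\in\cc[t]$ be squarefree and non-constant.
Over the affine plane with coordinates $s,t$, consider the smooth threefold
\[
x^2-c(t)y^2=(s^2-1)z^2 .
\]
The substitution $x=w+sz$ turns the equation into
\[
\big(w^2+z^2-c(t)y^2\big)+2s\,wz=0,
\]
which is linear in $s$, as in Proposition~\ref{prop:ruled}.
The center of the corresponding blow-up of $\pp^2\times\af^1$ is the curve
\[
C=\{wz=0,\ w^2+z^2=c(t)y^2\}.
\]
For each root $t_0$ of $c$, it has a node at the point $w=z=0$, $t=t_0$.
The points of the threefold over this node are singular points of the conics over the line $t=t_0$.
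\end{example}

The second example shows that the charts cannot be taken to be whole affine spaces.

\begin{example}
The smooth Fano threefolds of Picard rank one that contain an open subset isomorphic to $\af^3$ are $\pp^3$, $Q$, $V_5$, and certain prime threefolds of genus $12$~\cite{Fur93}.
Thus a prime Fano threefold of genus $7$ contains no open copy of $\af^3$.
By Corollary~\ref{introcor:charts}, it is nevertheless covered by four open subsets of $\af^3$.
\end{example}

When the base of a conic bundle is blown up at a node of the discriminant, the exceptional curve becomes a component of the new discriminant.
The singular points of the conics over it form a curve along which the map to the original conic bundle is undefined.
Lemma~\ref{lem:blow-up} does not produce charts along that curve.
This already happens over $\mathbb{F}_1$, starting from a nodal quintic.

\begin{question}
Is every rational standard conic bundle over an arbitrary rational surface uniformly rational?
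\end{question}

The proof of Theorem~\ref{introthm:dP} uses the assumption $d\geq 4$ twice: to exclude fibers that are cones, and to reach a model that is already understood.

\begin{question}
Is every smooth rational del Pezzo fibration of degree at most three uniformly rational?
\end{question}

\end{document}
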